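\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CE}{\mathsf{C}^*}
\newcommand{\CEs}{\mathsf{C}^\sharp}
\newcommand{\hC}{\widehat{C}^*}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\enh}{enh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Lie algebroids as $L_\infty$ spaces, by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
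\subjclass[2020]{58H15, 53D17, 14D23}
\keywords{dg Lie algebroid; $L_\infty$ space; formal neighborhood of the diagonal}

\begin{document}

\begin{abstract}
Grady and Gwilliam attached an $L_\infty$ space to every dg Lie algebroid $L$ on a manifold $X$ and showed that the result is a faithful functor. We give a short proof of their theorem. The relevant algebra is the Chevalley--Eilenberg algebra of the product $T_X\times L$, completed along the diagonal. Taylor expansion about the first factor displays the $L_\infty$ structure. Expansion about the second, followed by one affine substitution, splits off the cochains of $L$ with an explicit contraction. Functoriality is inherited from the product. Their results on representations up to homotopy, the tangent bundle and shifted symplectic forms then follow by extension of scalars.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

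A Lie algebroid $L$ on a manifold $X$ is recorded by its Chevalley--Eilenberg algebra $\CE(L)$, which the anchor makes into an algebra over the de Rham complex $\Omega^*_X$. Costello's approach to derived geometry \cite{Cos,GGLoop} asks for more, namely a formal power series algebra over $\Omega^*_X$. The Taylor coefficients of its differential are then the brackets of a curved $L_\infty$ algebra. Grady and Gwilliam \cite{GG} showed that the de Rham complex of the jets of $\CE(L)$ is a replacement of this kind, and that it depends functorially on $L$.

Their theorem can be read off from one identity. Complete the algebra $\CE(T_X\times L)$ along the diagonal of $X\times X$, and call the result $(B_L,D)$. Let $x$ and $z$ be matching coordinates on the two factors, let $\xi$ be fiber coordinates on $L[1]$, and put $y=z-x$. Then, locally,
\[
\Omega^\sharp_X[[y,\xi]]\;=\;B_L\;=\;\CE(L)[[y]][Dy].
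\]
The left side has the shape of an $L_\infty$ space. The right side is $\CE(L)$ with contractible pairs $(y,Dy)$ adjoined. The middle is functorial because products are.

\subsection{What is proved here}

Theorem~\ref{thm:main} constructs the $L_\infty$ space $\enh(L)$ for every dg Lie algebroid and every choice of splitting, and shows that it resolves $\CE(L)$. Theorem~\ref{thm:functor} shows that $\enh$ is a faithful functor for arbitrary maps, that it is unique up to natural isomorphism, and that it preserves and detects weak equivalences. Together these cover the main theorem of \cite[\S4]{GG}. The proofs occupy Section~\ref{sec:main}. They use Taylor's theorem and a partition of unity, and no result of \cite{GG}. Sections~\ref{sec:rep} and~\ref{sec:symp} deduce the other results announced in the abstract of \cite{GG}.

\begin{remark}
Two phrases in \cite{GG} cannot be taken literally. The jet map is called a map of $\Omega^*_X$-algebras, but it is its left inverse that is $\Omega^*_X$-linear. The functor on representations is called fully faithful in the abstract, but it is full only up to homotopy. We prove the corrected statements, and Remarks~\ref{rem:linear} and~\ref{rem:full} show that the corrections are necessary.
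\end{remark}

\subsection{Notation and conventions}

Scalars are real or complex, differentials have degree $1$, and $A^\sharp$ is the graded object underlying a complex $A$. Vector bundles are $\mathbb Z$-graded, have finite total rank, and are identified with their sheaves of sections. Unadorned tensor products are over $C^\infty_X$. Infinite products and power series are formed degree by degree, and variables commute in the graded sense. Repeated indices are summed.

\section{Recollections on $L_\infty$ spaces}

\subsection{The definitions}

We follow \cite[\S2]{GG}. An \emph{$L_\infty$ space} $(X,\fg)$ consists of a module $\fg=\Omega^\sharp_X\otimes V$, for a vector bundle $V$, and a coderivation $\delta$ making $\Sym_{\Omega^\sharp_X}(\fg[1])$ a dg coalgebra over $\Omega^*_X$, with curvature $\delta(1)\in\Omega^{\ge1}_X\cdot\fg[1]$. A \emph{map} $(X,\fg)\to(Y,\fh)$ is a smooth map $f\colon X\to Y$ with a map $\psi$ from the dg coalgebra of $\fg$ to that of $f^*\fh$. It is a \emph{weak equivalence} if $f$ is a diffeomorphism and the linear term $\psi_1$ is a quasi-isomorphism on the associated graded complexes for the $\Omega^{\ge1}_X$-adic filtration.

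\subsection{The definitions, transposed}\label{sec:dual}

Put $W=V^\vee[-1]$. The $\Omega^\sharp_X$-linear dual of the coalgebra above is
\[
S_W=\prod_{k\ge0}\Omega^\sharp_X\otimes\Sym^kW .
\]
Write $S_W^+$ for the ideal where $k\geq1$. Each $\Sym^kW$ has finite rank, so the coalgebra is in turn the continuous dual of $S_W$. A derivation of $S_W$ lowers the $S_W^+$-adic order by at most one, so it is continuous. The definitions therefore transpose as follows.

\begin{enumerate}
\item[(a)] An $L_\infty$ space structure on $\fg$ is a square-zero degree $1$ derivation $D$ of $S_W$ that extends the de Rham differential and whose image is killed by the projection $S_W\to C^\infty_X$. The last condition is the one on the curvature, since $\delta(1)$ is transpose to the component $W\to\Omega^\sharp_X$ of $D$. We write $\hC(\fg)=(S_W,D)$.

\item[(b)] Let $\Phi\colon f^{-1}\hC(\fh)\to\hC(\fg)$ be a map of dg algebras that extends the pullback of forms and preserves the ideals $S^+$. Extending it $\Omega^*_X$-linearly and transposing gives a map $(X,\fg)\to(Y,\fh)$. This assignment is injective and respects composition.

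\item[(c)] Modulo $\Omega^{\ge1}_X$, the differential $D$ preserves $S_W^+$. It thus induces a differential on $S^+_W/\bigl((S^+_W)^2+\Omega^{\ge1}_XS^+_W\bigr)=W$, which we call the \emph{linear complex}. The map in (b) is a weak equivalence exactly when $f$ is a diffeomorphism and $\Phi$ induces a quasi-isomorphism of linear complexes. Indeed, the associated graded of $\psi_1$ arises from that induced map by transposing and tensoring with $\Omega^\sharp_X$. Neither operation affects exactness of the cone, because a bounded exact complex of vector bundles is locally split.
\end{enumerate}

\subsection{Discussion of earlier work}

The theorem and the algebra $B_L$ are due to Grady and Gwilliam \cite{GG}, who extended Costello's construction for manifolds \cite{Cos}. Their proof develops the jet functor in an appendix: its monoidal structure, its splittings by exponential maps, and its behavior under pullback. It quotes a contraction for the Grothendieck connection, and it treats base-fixing and general maps in separate arguments.

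The closest later work is by Cattaneo and Jiang \cite{CJ}. They obtain a faithful functor for $L_\infty$ algebroids over dg manifolds, and they show that it detects weak equivalences. In the route laid out in their introduction, one passes to an auxiliary category of quasi-dg manifolds, applies a jet space functor built on jets and $D$-modules for graded manifolds, and returns through an equivalence with $L_\infty$ spaces. Calaque, Campos and Nuiten \cite{CCN} use model categories and operadic methods to prove an equivalence of $\infty$-categories between Lie algebroids and certain curved Lie algebras. Both papers go beyond the theorem of \cite{GG}, and we do not reprove their further results. The related Fedosov resolutions are contracted in \cite{SX} by applying homological perturbation to a Koszul complex.

The proof below needs no monoidal jet functor, $D$-modules, exponential maps, auxiliary categories or perturbation series. Its ingredients are classical. Jets are functions on the formal neighborhood of the diagonal, following Grothendieck \cite[\S16]{EGA}, and the resolution property is a formal Poincar\'e lemma like the one in crystalline cohomology \cite[\S6]{BO}. Factoring a map through a neighborhood of its graph is the mapping path space construction \cite{Brown}. Exchanging a generator for the differential of another is the standard way to contract the Weil algebra \cite{Cartan}. Our contribution is to combine these so that Lemma~\ref{lem:two} carries the whole argument.

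\section{Recollections on dg Lie algebroids}

A \emph{dg Lie algebroid} on $X$ is a complex of vector bundles $L$ with a dg Lie bracket on sections and a $C^\infty_X$-linear map of dg Lie algebras $\rho\colon L\to T_X$, such that $[u,gv]=g[u,v]+\rho(u)(g)v$ for functions $g$. Its \emph{Chevalley--Eilenberg algebra} is the sheaf
\[
\CE(L)=\Bigl(\prod_{k\ge0}\Sym^k(L^\vee[-1]),\,Q\Bigr).
\]
The completion changes nothing if $L$ lies in degrees $\le0$.

By a \emph{chart} we mean an open set $U$ with coordinates $z^i$ and a homogeneous frame $\xi^a$ of $L^\vee[-1]$. There $\CEs(L)(U)=C^\infty(U)[[\xi]]$ and $Qz^i=\rho^i_a(z)\xi^a$. The element $Q\xi^a$ is a linear term, transpose to the differential of $L$, plus a quadratic term, transpose to the bracket. In particular, the image of $Q$ lies in the ideal $(\xi)$. We have $\CE(T_X)=\Omega^*_X$, and the anchor gives a map of dg algebras $\rho^*\colon\Omega^*_X\to\CE(L)$.

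We use the standard notion of morphism, in Va{\u\i}ntrob's formulation \cite{Vai}. Let $K$ be a dg Lie algebroid on $Y$. A \emph{map} $F=(f,\varphi)\colon L\to K$ is a degree $0$ bundle map $\varphi$ over $f\colon X\to Y$ whose pullback $F^*\colon f^{-1}\CE(K)\to\CE(L)$ commutes with $Q$. For $f=\id$ this says that $\varphi$ preserves differentials, brackets and anchors. The map is a \emph{weak equivalence} if $f$ is a diffeomorphism and $\varphi$ is a quasi-isomorphism.

\section{Lie algebroids as $L_\infty$ spaces}\label{sec:main}

\subsection{The construction of $\enh(L)$}

The product $T_X\times L$ is a dg Lie algebroid on $X\times X$. Given a chart, write $x^i$ for the coordinates on the first factor and $z^i$ for the same coordinates on the second. A section of $\CE(T_X\times L)$ is a series in $dx$ and $\xi$ whose coefficients are smooth in $(x,z)$. The differential is
\[
D=d+Q,
\]
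where $d$ acts on the variables $(x,dx)$ and $Q$ acts on $(z,\xi)$. Let $I$ be the ideal generated by the functions vanishing on the diagonal. Since $D(I^r)\subset I^{r-1}$, we obtain a sheaf of dg algebras on the diagonal $X$:
\[
B_L=\varprojlim_r\;\CE(T_X\times L)/I^r .
\]

This is the algebra $dR(J(\CE(L)))$ of \cite{GG}, written out. Indeed, the $\infty$-jets of a bundle $E$ are the sections of $\pr_2^*E$ completed along the diagonal, the Grothendieck connection differentiates in $x$, and the prolongation of a differential operator acts in $z$.

There are three evident algebra maps:
\[
\pr_1^*\colon\Omega^*_X\to B_L,\qquad j=\pr_2^*\colon\CE(L)\to B_L,\qquad \ve=(\rho,\id)^*\colon B_L\to\CE(L).
\]
The first is the $\Omega^*_X$-algebra structure and the second is the $\infty$-jet map; both commute with the differentials. The third restricts to the graph of the anchor, by setting $x=z$ and $dx^i=Qz^i$. Thus $\ve j=\id$ and $\ve\pr_1^*=\rho^*$.

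\begin{lemma}\label{lem:two}
On a chart $U$, put $y^i=z^i-x^i$ and $\eta^i=Dy^i=Qz^i-dx^i$. Then
\begin{align}
B_L^\sharp(U)&=\Omega^\sharp_X(U)[[y,\xi]]&&\text{as an algebra over $\Omega^\sharp_X(U)$, via $\pr_1^*$,}\label{eq:left}\\
B_L^\sharp(U)&=\CEs(L)(U)[[y]][\eta]&&\text{as an algebra over $\CEs(L)(U)$, via $j$.}\label{eq:right}
\end{align}
In \eqref{eq:right} we have $D=Q+\eta^i\,\partial/\partial y^i$, with $Q$ acting on the coefficients, and $\ve$ sets $y=\eta=0$.
\end{lemma}

\begin{proof}
By Taylor's theorem, the smooth functions of $(x,z)$ modulo $(y)^r$ form a free module on the monomials in $y$ of order less than $r$. This holds both over the functions of $x$ and over the functions of $z$. The first choice gives \eqref{eq:left}. The second gives $B^\sharp_L(U)=\CEs(L)(U)[[y]][dx]$. Since $Qz^i$ lies in the coefficient ring $\CEs(L)(U)$, the substitution $dx^i=Qz^i-\eta^i$ is invertible, which gives \eqref{eq:right}. Finally, $D$ is a continuous derivation with $Dj=jQ$, $Dy^i=\eta^i$ and $D\eta^i=0$, while $\ve$ fixes the coefficients and kills $y^i$ and $\eta^i$.
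\end{proof}

Let $\fn$ be the kernel of the restriction $B_L^\sharp\to\Omega^\sharp_X$ to $z=x$, $\xi=0$. In \eqref{eq:left} it is the ideal $(y,\xi)$. The classes of $y^i$ and $\xi^a$ in $\fn/\fn^2$ transform like frames of $T_X^\vee$ and $L^\vee[-1]$, so
\[
\fn/\fn^2=\Omega^\sharp_X\otimes W,\qquad W=T_X^\vee\oplus L^\vee[-1].
\]

\begin{definition}
A \emph{splitting} is a degree $0$ map $\sigma\colon W\to\fn$, linear over the functions of $x$, that induces an isomorphism $\Omega^\sharp_X\otimes W\to\fn/\fn^2$.
\end{definition}

Splittings exist: each chart gives a lift of $W\subset\fn/\fn^2$ to $\fn$, and a partition of unity in $x$ glues these lifts. Any compatible pair of jet splittings in the sense of \cite[\S4.1]{GG}, restricted to generators, is also a splitting.

\begin{theorem}\label{thm:main}
Let $L$ be a dg Lie algebroid on $X$. Every splitting $\sigma$ determines an $L_\infty$ space $(X,\enh(L)^\sigma)$ with the following properties.
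\begin{enumerate}
\item Its underlying module is $\Omega^\sharp_X\otimes(T_X[-1]\oplus L^\sharp)$.
\item The map $\sigma$ extends to an isomorphism of dg $\Omega^*_X$-algebras
\[
\hC(\enh(L)^\sigma)\cong B_L=dR(J(\CE(L))).
\]
\item The jet map $j\colon\CE(L)\to B_L$ is a quasi-isomorphism of sheaves of dg algebras, and its left inverse $\ve$ is a quasi-isomorphism of sheaves of dg $\Omega^*_X$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $\sigma$ to a continuous map of $\Omega^\sharp_X$-algebras $S_W\to B_L^\sharp$. By \eqref{eq:left}, the target is $\fn$-adically complete and $\fn^k/\fn^{k+1}=\Sym^k(\fn/\fn^2)$. So the extension is an isomorphism on associated graded algebras, and hence an isomorphism. Transport $D$ along it. The image of $D=d+Q$ lies in the ideal $(dx,\xi)$, which the projection to $C^\infty_X$ kills. By \S\ref{sec:dual}(a) we have an $L_\infty$ space, and $W=V^\vee[-1]$ for $V=T_X[-1]\oplus L^\sharp$. This proves (1) and (2).

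For (3), work on a chart and grade \eqref{eq:right} by the total order $w$ in $y$ and $\eta$. By Lemma~\ref{lem:two}, $D$ preserves $w$. The part with $w=0$ is the image of $j$, and $\ve$ is the projection onto it, so $\ve$ is a cochain map. The $\CEs(L)$-linear derivation $h=y^i\,\partial/\partial\eta^i$ preserves $w$ and satisfies
\begin{equation}\label{eq:euler}
Dh+hD=y^i\frac{\partial}{\partial y^i}+\eta^i\frac{\partial}{\partial\eta^i}=w .
\end{equation}
Hence $h/w$ contracts $\ker\ve$, which is the product of the parts with $w>0$. So $j$ and $\ve$ are quasi-isomorphisms. The map $\ve$ is $\Omega^*_X$-linear because $\ve\pr_1^*=\rho^*$.
\end{proof}

\begin{remark}\label{rem:linear}
In \cite{GG}, part (3) is stated with $j$ as a quasi-isomorphism of $\Omega^*_X$-algebras. This is true if $\Omega^*_X$ acts on $B_L$ through $j\rho^*$, but that is not the action in (2). For the action in (2), take $L=0$ and $\dim X>0$. Then $dx^i$ is zero in $\CE(L)$ and nonzero in $B_L$, so no map of $\Omega^*_X$-algebras $\CE(L)\to B_L$ exists. It is $\ve$ that exhibits $B_L$ as a resolution over $\Omega^*_X$.
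\end{remark}

\subsection{The functorial statement}

Choose a splitting $\sigma_L$ for every $L$, and use the same symbol for the isomorphism in Theorem~\ref{thm:main}(2).

\begin{theorem}\label{thm:functor}
The assignment $L\mapsto(X,\enh(L)^{\sigma_L})$ extends to a faithful functor $\enh$ from dg Lie algebroids to $L_\infty$ spaces, which leaves the underlying maps of manifolds unchanged. Different choices of splittings give naturally isomorphic functors. A map $F$ is a weak equivalence if and only if $\enh(F)$ is.
\end{theorem}

\begin{proof}
Let $F=(f,\varphi)\colon L\to K$. Pullback along the product map
\[
Tf\times\varphi\colon T_X\times L\longrightarrow T_Y\times K
\]
commutes with $d$ because $f^*$ does, and with $Q$ because $F^*$ does. The product map covers $f\times f$, which preserves diagonals. So it induces a map of dg algebras
\[
B(F)\colon f^{-1}B_K\to B_L .
\]
This extends the pullback of forms, preserves the ideals $\fn$, and respects composition and identities. By \S\ref{sec:dual}(b), the maps $\sigma_L^{-1}B(F)\sigma_K$ define a functor $\enh$. For a second choice $\sigma'$, the maps $\sigma_L^{-1}\sigma'_L$ define a natural isomorphism. Since $B(F)j=jF^*$, we have
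\[
F^*=\ve\,B(F)\,j,
\]
so the functor is faithful.

The linear complex of $\enh(L)$ is identified by $\sigma_L$ with $\fn/(\fn^2+\Omega^{\ge1}_X\fn)=W$. Its differential is induced by $Q$. It sends $y^i$ to $\rho^i_a\xi^a$, and on $L^\vee[-1]$ it is transpose to the differential of $L$. We thus have an exact sequence of complexes
\[
0\to L^\vee[-1]\to W\to T_X^\vee\to0 .
\]
Modulo $\fn^2$ we have $\varphi(z)\xi\equiv\varphi(x)\xi$ and $f(z)-f(x)\equiv Tf(x)\,y$. So $B(F)$ induces $\varphi^\vee$ on the left term and $(Tf)^\vee$ on the right. If $f$ is a diffeomorphism, the long exact sequence shows that the middle map is a quasi-isomorphism exactly when $\varphi^\vee$ is, that is, exactly when $\varphi$ is. Now apply \S\ref{sec:dual}(c).
\end{proof}

\section{Representations up to homotopy and the tangent bundle}\label{sec:rep}

A \emph{representation up to homotopy} of $L$ is a dg $\CE(L)$-module $M$ with $M^\sharp=\CEs(L)\otimes E$ for a vector bundle $E$ \cite{AC}. Likewise, a \emph{vector bundle} on $(X,\fg)$, described by its sections, is a dg $\hC(\fg)$-module of the form $\hC(\fg)^\sharp\otimes E$. In both cases maps are dg module maps, and a weak equivalence is a map that becomes a quasi-isomorphism after base change to $C^\infty_X$.

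Extend scalars along $j$ to define
\[
\enh_{\mathrm{mod}}(M)=B_L\otimes_{\CE(L)}M .
\]
This is the module $dR(J(M))$ of \cite[\S5]{GG}. It is locally free, and modulo $\fn$ it is $\Omega^\sharp_X\otimes E$. Lifting $E$ by a partition of unity identifies it with $B_L^\sharp\otimes E$, by completeness. So it is a vector bundle on $\enh(L)$.

\begin{lemma}\label{lem:module}
The natural map $M\to\enh_{\mathrm{mod}}(M)$ is a split injection and a quasi-isomorphism, both of sheaves and on global sections.
\end{lemma}

\begin{proof}
We have $B_L=\CE(L)\oplus\ker\ve$ as dg $\CE(L)$-modules. The local contraction from \eqref{eq:euler} is $\CE(L)$-linear, so the complement $\ker\ve\otimes_{\CE(L)}M$ is an exact complex of sheaves. These sheaves are fine, so the cocycle sheaves satisfy $H^1(X,Z^k)\cong H^{1+n}(X,Z^{k-n})=0$ for $n\ge\dim X$. Hence the complex of global sections is exact as well.
\end{proof}

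\begin{prop}
The functor $\enh_{\mathrm{mod}}$ is symmetric monoidal and faithful, and it preserves and detects weak equivalences. It induces quasi-isomorphisms on complexes of morphisms, so it is fully faithful on homotopy classes of maps.
\end{prop}

\begin{proof}
Extension of scalars is symmetric monoidal, and it does not alter the base change to $C^\infty_X$. Since $M$ is locally free of finite rank, we have an equality of sheaves
\[
\Hom_{B_L}\bigl(\enh_{\mathrm{mod}}M,\enh_{\mathrm{mod}}M'\bigr)=\enh_{\mathrm{mod}}\bigl(\Hom_{\CE(L)}(M,M')\bigr).
\]
Apply Lemma~\ref{lem:module} to $\Hom_{\CE(L)}(M,M')$.
\end{proof}

\begin{remark}\label{rem:full}
The functor is not strictly full. For $L=0$ the only map $C^\infty_X\to C^\infty_X[1]$ is zero, but every closed $1$-form on $X$ gives a map $B_L\to B_L[1]$.
\end{remark}

Let $\mathcal T_L$ be the sheaf of derivations of $\CE(L)$, with differential $[Q,-]$. This is the deformation complex of \cite{CM}, and a connection on $L$ presents it as the adjoint complex of \cite{AC}, shifted by one. The tangent bundle $\mathcal T_{\enh(L)}$ is the sheaf of $\Omega^\sharp_X$-linear derivations of $B_L$, with differential $[D,-]$.

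\begin{prop}\label{prop:tangent}
Letting a derivation act on the variables $(z,\xi)$ gives a map of dg Lie algebras $\mathcal T_L\to\mathcal T_{\enh(L)}$. It extends to an isomorphism $\enh_{\mathrm{mod}}(\mathcal T_L)\cong\mathcal T_{\enh(L)}$.
\end{prop}

\begin{proof}
Derivations in $(z,\xi)$ commute with $d$, so the map preserves differentials as well as brackets. It sends the basis $\partial/\partial z^i,\partial/\partial\xi^a$ to $\partial/\partial y^i,\partial/\partial\xi^a$, which is a basis by \eqref{eq:left}.
\end{proof}

\section{Symplectic structures}\label{sec:symp}

Let $\mathcal A^p_L$ be the complex of $p$-forms on $\CE(L)$, dual to the $p$th exterior power of $\mathcal T_L$. Define $\mathcal A^p_{\enh(L)}$ in the same way, so that these are forms relative to $\Omega^*_X$. On either side, a \emph{closed $2$-form} is a cocycle in the total complex of $\mathcal A^2\to\mathcal A^3\to\cdots$, where the arrows are the de Rham differential $d_{dR}$. A closed $2$-form $\omega$ of degree $n$ is \emph{$n$-shifted symplectic} if its leading term gives a quasi-isomorphism $\omega^\flat\colon\mathcal T\to\mathcal T^\vee[n]$.

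\begin{cor}
Pullback along $j$ commutes with $d_{dR}$ and induces isomorphisms $\enh_{\mathrm{mod}}(\mathcal A^p_L)\cong\mathcal A^p_{\enh(L)}$. A closed $2$-form $\omega$ on $L$ is $n$-shifted symplectic if and only if $j\omega$ is.
\end{cor}

\begin{proof}
As $j$ is a map of dg algebras, pullback of forms commutes with both differentials. Relative to $\Omega^*_X$ we have $d_{dR}x^i=0$. So pullback takes the basis $d_{dR}z^i,d_{dR}\xi^a$ to the basis $d_{dR}y^i,d_{dR}\xi^a$, which gives the isomorphisms. Under these and Proposition~\ref{prop:tangent}, $(j\omega)^\flat=\enh_{\mathrm{mod}}(\omega^\flat)$. By Lemma~\ref{lem:module}, this is a quasi-isomorphism exactly when $\omega^\flat$ is.
\end{proof}

\begin{thebibliography}{CCN26}

\bibitem[AC12]{AC} C.~Arias Abad and M.~Crainic, \emph{Representations up to homotopy of Lie algebroids}, J. Reine Angew. Math. \textbf{663} (2012), 91--126.

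\bibitem[BO78]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Bro73]{Brown} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem[CCN26]{CCN} D.~Calaque, R.~Campos and J.~Nuiten, \emph{Lie algebroids are curved Lie algebras}, Selecta Math. (N.S.) \textbf{32} (2026), no.~63; arXiv:2103.10728.

\bibitem[Car51]{Cartan} H.~Cartan, \emph{Notions d'alg\`ebre diff\'erentielle; application aux groupes de Lie et aux vari\'et\'es o\`u op\`ere un groupe de Lie}, Colloque de topologie (espaces fibr\'es), Bruxelles 1950, Thone, Li\`ege, 1951, 15--27.

\bibitem[CJ26]{CJ} A.~S. Cattaneo and S.~Jiang, \emph{From $L_\infty$ algebroids to $L_\infty$ spaces: Part I}, arXiv:2606.24837.

\bibitem[Cos11]{Cos} K.~Costello, \emph{A geometric construction of the Witten genus, II}, arXiv:1112.0816.

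\bibitem[CM08]{CM} M.~Crainic and I.~Moerdijk, \emph{Deformations of Lie brackets: cohomological aspects}, J. Eur. Math. Soc. \textbf{10} (2008), 1037--1059.

\bibitem[GG15]{GGLoop} R.~Grady and O.~Gwilliam, \emph{$L_\infty$ spaces and derived loop spaces}, New York J. Math. \textbf{21} (2015); arXiv:1404.5426.

\bibitem[GG20]{GG} R.~Grady and O.~Gwilliam, \emph{Lie algebroids as $L_\infty$ spaces}, J. Inst. Math. Jussieu \textbf{19} (2020), 487--535; arXiv:1604.00711.

\bibitem[Gro67]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[SX20]{SX} M.~Sti\'enon and P.~Xu, \emph{Fedosov dg manifolds associated with Lie pairs}, Math. Ann. \textbf{378} (2020); arXiv:1605.09656.

\bibitem[Vai97]{Vai} A.~Yu. Va{\u\i}ntrob, \emph{Lie algebroids and homological vector fields}, Russian Math. Surveys \textbf{52} (1997), 428--429.

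\end{thebibliography}

\end{document}
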